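# A short proof of the Sobolev algebra property on Lie groups, without square functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the Peloso–Vallarino fractional Leibniz rule for a sub-Laplacian on a possibly nonunimodular Lie group. It covers all orders and all exponents of their theorem. The only analytic inputs are the classical small-time heat kernel bounds and the scalar maximal ergodic theorem.

## 1. Introduction

Let $G$ be a noncompact connected Lie group with right Haar measure $\rho$, and write $L^p=L^p(\rho)$. Let $X_1,\dots,X_\ell$ be left-invariant vector fields satisfying Hörmander's condition, and let $\Delta=-\sum_i X_i^2$. For $1<p<\infty$ and $\alpha\ge0$, the space $L^p_\alpha$ is the domain of $\Delta^{\alpha/2}$ in $L^p$, with norm $\|f\|_{\alpha,p}=\|f\|_p+\|\Delta^{\alpha/2}f\|_p$.

**Theorem** ([PV, Theorems 1.1 and 1.2]). *Let $\alpha\ge0$, $p_1,q_2\in(1,\infty]$ and $r,p_2,q_1\in(1,\infty)$, with $\frac1r=\frac1{p_i}+\frac1{q_i}$ for $i=1,2$. If $f\in L^{p_1}\cap L^{p_2}_\alpha$ and $g\in L^{q_2}\cap L^{q_1}_\alpha$, then $fg\in L^r_\alpha$ and*
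$$\|fg\|_{\alpha,r}\le C\big(\|f\|_{p_1}\|g\|_{\alpha,q_1}+\|f\|_{\alpha,p_2}\|g\|_{q_2}\big),$$
*with $C$ independent of $f$ and $g$. In particular, taking $p_1=q_2=\infty$, the space $L^p_\alpha\cap L^\infty$ is an algebra for $1<p<\infty$.*

### Previous proofs

The algebra estimate is due to Kato and Ponce [KP] on $\mathbb R^d$, and the theorem is due to Coulhon, Russ and Tardivel-Nachef [CRT] on unimodular groups. I know of two methods for general $G$.

1. **Differences.** Peloso and Vallarino [PV] use Littlewood–Paley–Stein theory to characterize $L^p_\alpha$ by a quadratic difference functional when $\alpha<1$. They then induct on $\alpha$. The induction needs local Riesz transforms, treated through Hardy and BMO spaces, and a Gagliardo–Nirenberg inequality, proved by complex interpolation. The result was extended to sub-Laplacians with drift in [BPTV].

2. **Paraproducts.** The simplest previous proof I know is that of Bruno, Peloso and Vallarino [BPV, Theorems 7.1 and 5.2], which uses Feneuil's paraproducts [Fe]. Calzi [Ca] follows the same scheme in a more general setting. This method covers Besov and Triebel–Lizorkin spaces too. Even for Sobolev spaces alone, it needs vector-valued inequalities for the heat semigroup, equivalences between several square-function norms, and the identification $L^p_\alpha=F^{p,2}_\alpha$.

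On $\mathbb R^d$ there is also a short proof by D'Ancona [DA]. It treats orders below $2$ and a restricted range of exponents, and it relies on bounds for the square function $g^*_\lambda$.

### What is new

The contribution is the proof. It uses no square functions, paraproducts, vector-valued inequalities, Riesz transforms or interpolation of Sobolev spaces, and no result proved in [PV]. All $\alpha>0$ are treated at once, and the cases $p_1=\infty$ and $q_2=\infty$ need no separate argument.

Put $\Lambda=I+\Delta$ and $s=\alpha/2$, and let $M$ be the ergodic maximal operator of the heat semigroup. For regularized $f,g$ and every $s>0$ we prove
$$\Big|\int_G\big(\Lambda^s(fg)-f\Lambda^sg-g\Lambda^sf\big)\,\psi\,d\rho\Big|\le C\int_G\big(Mf\cdot M\Lambda^sg+M\Lambda^sf\cdot Mg\big)\,M\psi\,d\rho. \tag{1}$$
I have not found this inequality in the literature. The theorem follows from it by Hölder's inequality.

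The idea is to write $\Lambda^s(fg)$ as an integral over scales of ordinary derivatives of $e^{-t\Lambda}f\cdot e^{-t\Lambda}g$. Two terms, in which all derivatives fall on one factor, need not be absolutely integrable over scales. These are integrated exactly and give $f\Lambda^sg+g\Lambda^sf$. All the other terms are absolutely integrable, with a pointwise bound by maximal functions.

### Credit for ideas

The remainder in (1) is that of Kenig, Ponce and Vega [KPV]. Bourgain and Li [BL] isolated the main terms and interpolated the rest to prove the Euclidean $L^\infty$ endpoint estimate. Lemma 2 is a heat semigroup version of the pointwise interpolation inequalities of Maz'ya and Shaposhnikova [MS], and it uses Hedberg's optimization argument [He]. Differentiating a product of two semigroup extensions is a familiar device; see for example [Fe, LS]. Lemma 1 is a variant of a standard bound; compare [BPV, Lemma 3.2].

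## 2. Classical facts

For a word $J=(j_1,\dots,j_m)$ put $X_J=X_{j_1}\cdots X_{j_m}$ and $|J|=m$. The empty word gives the identity. Set
$$N_k\phi=\sum_{|J|\le k}|X_J\phi|,\qquad T_t=e^{-t\Delta},\qquad P_t=e^{-t\Lambda}=e^{-t}T_t .$$
Constants implied by $\lesssim$ do not depend on the functions, on time, or on the point of $G$. We use four classical facts.

**(F1) The semigroup** [VSC, HMM]. The operators $T_t$ are positivity preserving, symmetric with respect to $\rho$, and contractive on $L^p$ for $1\le p\le\infty$. For $p<\infty$ the semigroup is strongly continuous, and its generator is the closure of $-\Delta|_{C_c^\infty}$.

Consequently, if $\phi$ is smooth and all $X_J\phi$ lie in $L^p$, then $\phi$ is in the domain of every integer power of $\Lambda$, and these powers act on $\phi$ as differential operators. To see this, multiply $\phi$ by the cutoffs $\mathbf 1_K*\eta$, where $\eta\in C_c^\infty$ has integral $1$ and the compact sets $K$ exhaust $G$.

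**(F2) Gaussian bounds** ([VSC, Chapter IX], [ER]). We have $T_t\phi=\phi*h_t$. Let $|x|$ be the Carnot–Carathéodory distance from $x$ to the identity, and let $d$ be the local dimension. For each $k$ there are constants $0<b\le B$ such that
$$h_t(x)\gtrsim t^{-d/2}e^{-B|x|^2/t},\qquad N_kh_t(x)\lesssim t^{-(d+k)/2}e^{-b|x|^2/t}\qquad(0<t<1,\ x\in G).$$
These bounds are often written with a power of the modular function as a factor. That factor lies between $e^{-c|x|}$ and $e^{c|x|}$, so it is absorbed by changing the constants.

As usual, the bounds justify differentiation under the integral sign. For $\phi\in L^p$, the function $T_t\phi(x)$ is a smooth solution of the heat equation, and $X_JT_t\phi(x)=\phi*X_Jh_t(x)$ is a bounded linear functional of $\phi\in L^p$.

**(F3) The maximal ergodic theorem** [DS, §VIII.7]. For $1<p\le\infty$, the operator
$$M\phi=\sup_{t>0}\frac1t\int_0^tT_\tau|\phi|\,d\tau$$
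is bounded on $L^p$. Letting $t\to0$ shows that $|\phi|\le M\phi$ almost everywhere.

**(F4) Fractional powers** [Ko]. Let $p<\infty$ and $a>0$. On $L^p$, the operator $\Lambda^a$ is the inverse of the bounded operator
$$\Lambda^{-a}=\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}P_\tau\,d\tau,$$
and $\Lambda^{-a}\Lambda^{-a'}=\Lambda^{-a-a'}$. The operators $\Lambda^a$ and $\Delta^a$ have the same domain [Ko, Theorem 6.4], so $\|\Lambda^a\phi\|_p$ is equivalent to $\|\phi\|_{2a,p}$. These statements hold for every bounded strongly continuous semigroup on a Banach space.

## 3. Two pointwise estimates

**Lemma 1.** *For $\phi\in L^p$ with $1<p\le\infty$, every integer $k\ge0$, and all $t>0$,*
$$N_k(P_t\phi)\lesssim t^{-k/2}e^{-t/2}M\phi .$$

*Proof.* Put $\kappa=B/b$ and $t_0=1/(4\kappa)$. If $t\le t_0$ and $\kappa t\le\tau\le2\kappa t$, then (F2) gives $N_kh_t\lesssim t^{-k/2}h_\tau$. Averaging over these $\tau$ yields
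$$N_k(T_t\phi)\lesssim t^{-k/2}\,\frac1t\int_0^{2\kappa t}T_\tau|\phi|\,d\tau\lesssim t^{-k/2}M\phi .$$
If $t>t_0$, apply the first of these inequalities at time $t_0$ to $T_{t-t_0}\phi$. This gives
$$N_k(T_t\phi)\lesssim\int_0^{t+1}T_\tau|\phi|\,d\tau\le(t+1)M\phi.$$
In both cases, multiply by $e^{-t}$. ∎

From now on fix $s>0$, and write
$$M_\theta\phi=(M\phi)^{1-\theta}(M\Lambda^s\phi)^\theta .$$

**Lemma 2.** *Let $\phi\in L^p_{2s}$ with $1<p<\infty$. Let $0<\theta<1$, and let $k>2\theta s$ be an integer. Then, almost everywhere on $G$, the function $a_k(t)=t^{k/2-\theta s}N_k(P_t\phi)$ satisfies*
$$\sup_{t>0}a_k(t)+\int_0^\infty a_k(t)\,\frac{dt}t\lesssim M_\theta\phi .$$

*Proof.* Fix a point at which $M\phi$ and $M\Lambda^s\phi$ are finite.

Suppose first that $k>2s$. Writing $\phi=\Lambda^{-s}\Lambda^s\phi$ and using Lemma 1, we get
$$N_k(P_t\phi)\lesssim M\Lambda^s\phi\int_0^\infty\tau^{s-1}(t+\tau)^{-k/2}\,d\tau\lesssim t^{s-k/2}M\Lambda^s\phi .$$
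Together with Lemma 1 applied to $\phi$, this gives
$$a_k(t)\lesssim\min\big(t^{-\theta s}M\phi,\ t^{(1-\theta)s}M\Lambda^s\phi\big).$$
If either maximal function vanishes, there is nothing to prove. Otherwise both entries of the minimum equal $M_\theta\phi$ when $t^s=M\phi/M\Lambda^s\phi$. Splitting the range of $t$ there proves both bounds.

It remains to pass from $k+2$ to $k$ whenever $\gamma=k/2-\theta s>0$. By Lemma 1, $X_JP_\tau\phi\to0$ as $\tau\to\infty$, so $X_JP_t\phi=\int_t^\infty X_J\Lambda P_\tau\phi\,d\tau$. Hence
$$a_k(t)\lesssim\int_t^\infty\Big(\frac t\tau\Big)^{\gamma}a_{k+2}(\tau)\,\frac{d\tau}\tau .$$
The right side is at most $\int_0^\infty a_{k+2}\,d\tau/\tau$, and its integral against $dt/t$ equals $\gamma^{-1}\int_0^\infty a_{k+2}\,d\tau/\tau$. ∎

## 4. Proof of the theorem

The case $\alpha=0$ is Hölder's inequality. For $\alpha>0$ write
$$s=\alpha/2=n-1+\sigma,\qquad n\ge1\text{ an integer},\quad 0\le\sigma<1 .$$

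In Steps 1–3 we prove (1) for $\psi\in L^{r'}$ and for $f=P_\varepsilon f_0$, $g=P_\varepsilon g_0$, where $\varepsilon>0$ and $f_0,g_0$ satisfy the hypotheses of the theorem. For $t\ge0$ put $u=P_tf$ and $v=P_tg$, and define
$$U_t=\Lambda^n(uv),\qquad V_t=\Lambda^{n-1}(u\Lambda v+v\Lambda u),\qquad W_t=f\Lambda^nv+g\Lambda^nu .$$
Note that $\partial_tU_t=-\Lambda V_t$.

By Lemma 1,
$$|\partial_t^jX_J(uv)|\le C_{\varepsilon,j,J}\,e^{-t}\,Mf_0\,Mg_0,$$
and $Mf_0\,Mg_0\in L^r$. Thus $uv$, $U_t$ and $V_t$ are smooth, exponentially decaying curves $[0,\infty)\to L^r$. By (F1) they take values in the domain of every power of $\Lambda$. Likewise $f$ and $g$ lie in the domain of every power of $\Lambda$ in $L^{p_2}$ and $L^{q_1}$ respectively. These observations only serve to justify Step 1. No constant below depends on $\varepsilon$.

### Step 1. An identity for the remainder

Define
$$K_t=\int_0^\infty(t+\tau)^{-\sigma}P_\tau\,d\tau\quad(t\ge0),\qquad A_t=\int_0^\infty\frac{\sigma t^\sigma}{(t+\tau)^{1+\sigma}}\,P_\tau\,d\tau\quad(t>0).$$
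Since $\|P_\tau\|\le e^{-\tau}$ and $\sigma<1$, the family $K_t$ is bounded and norm continuous on $[0,\infty)$. Differentiating in $t$, and integrating by parts in $\tau$, we obtain
$$\partial_tK_t=-t^{-\sigma}A_t,\qquad K_t\Lambda=t^{-\sigma}(I-A_t)\ \text{ on the domain of }\Lambda .$$
Therefore
$$-\partial_t(K_tU_t)=t^{-\sigma}A_tU_t+K_t\Lambda V_t=t^{-\sigma}\big[A_t(U_t-V_t)+V_t\big]. \tag{2}$$

By (F4), $K_0\Lambda^n=\Gamma(1-\sigma)\Lambda^s$ on the domain of $\Lambda^n$. So the integral of (2) over $(0,\infty)$ is $K_0U_0=\Gamma(1-\sigma)\Lambda^s(fg)$. For the same reason,
$$\int_0^\infty t^{-\sigma}W_t\,dt=f\,K_0\Lambda^ng+g\,K_0\Lambda^nf=\Gamma(1-\sigma)\,(f\Lambda^sg+g\Lambda^sf).$$
Subtracting, we find that $R=\Lambda^s(fg)-f\Lambda^sg-g\Lambda^sf$ satisfies, in $L^r$,
$$\Gamma(1-\sigma)\,R=\int_0^\infty t^{n-s}\big[A_t(U_t-V_t)+(V_t-W_t)\big]\,\frac{dt}t . \tag{3}$$

### Step 2. The product rule

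Expand $U_t$, $V_t$ and $S_t:=u\Lambda^nv+v\Lambda^nu$ by the ordinary product rule. In each of the three, the terms with $2n$ derivatives on a single factor add up to $u\Delta^nv+v\Delta^nu$. They therefore cancel in $U_t-V_t$ and in $V_t-S_t$.

Every other term is a constant multiple of $X_Iu\,X_Jv$ with $|I|+|J|\le2n$ and $|I|,|J|\le2n-1$. Such a product is bounded by $N_ku\,N_{2n-k}v$ with $k=\max(|I|,1)$. Since $S_t-W_t=(u-f)\Lambda^nv+(v-g)\Lambda^nu$, we conclude that $|U_t-V_t|+|V_t-W_t|\lesssim E_t$, where
$$E_t=\sum_{k=1}^{2n-1}N_ku\,N_{2n-k}v+|u-f|\,N_{2n}v+|v-g|\,N_{2n}u .$$

The weight $w(\tau)=\sigma t^\sigma(t+\tau)^{-1-\sigma}$ that defines $A_t$ is nonincreasing and has integral at most $1$. Hence
$$|A_t\psi|\le\int_0^\infty(-w'(\tau))\int_0^\tau T_\xi|\psi|\,d\xi\,d\tau\le M\psi\int_0^\infty(-w'(\tau))\,\tau\,d\tau\le M\psi .$$
Now pair (3) with $\psi$ and move the symmetric operator $A_t$ onto $\psi$. This gives
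$$\Big|\int_GR\,\psi\,d\rho\Big|\lesssim\int_G\Big(\int_0^\infty t^{n-s}E_t\,\frac{dt}t\Big)M\psi\,d\rho . \tag{4}$$

### Step 3. The integral over scales

In each term of $E_t$ we apply the supremum bound of Lemma 2 to one factor and the integral bound to the other.

For $1\le k\le2n-1$ take $\theta=k/(2n)\in(0,1)$. Since $s<n$, we have $k>2\theta s$ and $2n-k>2(1-\theta)s$. Hence
$$\begin{aligned}\int_0^\infty t^{n-s}N_ku\,N_{2n-k}v\,\frac{dt}t&\le\sup_{t>0}\big(t^{k/2-\theta s}N_ku\big)\int_0^\infty t^{(2n-k)/2-(1-\theta)s}N_{2n-k}v\,\frac{dt}t\\&\lesssim M_\theta f\;M_{1-\theta}g .\end{aligned}$$

For the term $|u-f|\,N_{2n}v$ take $\theta=1/(2n)$. Then $2\theta s<1$, so Lemma 2 with $k=2$ gives
$$t^{-\theta s}|u-f|\le t^{-\theta s}\int_0^t|\Lambda P_\tau f|\,d\tau\le\int_0^\infty\tau^{1-\theta s}N_2(P_\tau f)\,\frac{d\tau}\tau\lesssim M_\theta f .$$
Therefore
$$\int_0^\infty t^{n-s}|u-f|\,N_{2n}v\,\frac{dt}t\lesssim M_\theta f\int_0^\infty t^{n-(1-\theta)s}N_{2n}v\,\frac{dt}t\lesssim M_\theta f\;M_{1-\theta}g .$$
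The term $|v-g|\,N_{2n}u$ is handled by exchanging $f$ and $g$.

Finally, for every $\theta\in(0,1)$,
$$M_\theta f\;M_{1-\theta}g=(Mf\cdot M\Lambda^sg)^{1-\theta}(M\Lambda^sf\cdot Mg)^\theta\le Mf\cdot M\Lambda^sg+M\Lambda^sf\cdot Mg .$$
Inserting these bounds in (4) proves (1).

### Step 4. Conclusion

Apply Hölder's inequality and (F3) to (1), and take the supremum over $\|\psi\|_{r'}\le1$. This bounds $\|R\|_r$ by a constant times the right side of (5) below. Hölder's inequality bounds $f\Lambda^sg$ and $g\Lambda^sf$ in the same way. Thus, for regularized $f$ and $g$,
$$\|\Lambda^s(fg)\|_r\lesssim\|f\|_{p_1}\|\Lambda^sg\|_{q_1}+\|\Lambda^sf\|_{p_2}\|g\|_{q_2}. \tag{5}$$

Now let $f,g$ be arbitrary functions as in the theorem, and put $F_\varepsilon=P_\varepsilon f\cdot P_\varepsilon g$. Since $q_1,p_2<\infty$,
$$\|F_\varepsilon-fg\|_r\le\|f\|_{p_1}\|P_\varepsilon g-g\|_{q_1}+\|P_\varepsilon f-f\|_{p_2}\|g\|_{q_2}\longrightarrow0\qquad(\varepsilon\to0).$$
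The operator $P_\varepsilon$ is a contraction that commutes with $\Lambda^s$. So $\|\Lambda^sF_\varepsilon\|_r$ is bounded, uniformly in $\varepsilon$, by a constant times the right side of (5).

As $1<r<\infty$, along some sequence $\varepsilon\to0$ the functions $\Lambda^sF_\varepsilon$ converge weakly to a function $\Phi\in L^r$ obeying the same bound. Applying the bounded operator $\Lambda^{-s}$ gives $fg=\Lambda^{-s}\Phi$. Hence $fg\in L^r_\alpha$ and (5) holds for $f$ and $g$. By the norm equivalence in (F4), this is the theorem. ∎

**Remark.** The same proof gives the version with drift, [BPTV, Theorem 1.2]. There $\rho$ is replaced by $\chi\rho$ for a positive character $\chi$, and $\Delta$ by $\Delta-\sum_j(X_j\chi)(e)X_j$. The semigroup is again a symmetric diffusion semigroup, and its kernel is $e^{-ct}\chi^{-1/2}h_t$ for a constant $c\ge0$ [HMM], so (F1)–(F4) remain valid. The drift only adds terms of lower order in Step 2.
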